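# Grids in point–line arrangements: a short proof by levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirzaei and Suk proved that $n$ points and $n$ lines in the plane with no $t\times t$ grid determine $O(n^{4/3-1/(9t-6)})$ incidences. We give a short, self-contained proof of their theorem for arbitrary numbers of points and lines, in the sharper form due to Balko and Frankl. It uses no partition theorem, separator theorem, crossing inequality or earlier incidence bound. We also simplify the passage from grids to natural grids. This improves the saving in the exponent for natural grids from $\Omega(1/t^2)$ to $1/(18t-15)$, which is optimal up to a constant factor.

## 1. Introduction

Let $P$ be a set of $m$ points and $L$ a set of $n$ lines in $\mathbb R^2$, with $m,n\ge1$. Let $I$ be the number of pairs $(p,\ell)\in P\times L$ with $p\in\ell$.

A **$k\times r$ grid** in $(P,L)$ consists of disjoint sets $A,B\subseteq L$, with $|A|=k$ and $|B|=r$, such that the intersections $a\cap b$ ($a\in A$, $b\in B$) are $kr$ distinct points of $P$. Each of these points lies on exactly two lines of $A\cup B$, so all $k\times r$ grids have isomorphic incidence graphs. A grid is **natural** if the convex hull of its $kr$ points contains no intersection of two lines of $A$ and no intersection of two lines of $B$.

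### Previous results

The Szemerédi–Trotter theorem [14] gives $I=O(m^{2/3}n^{2/3}+m+n)$. The main theorem of Mirzaei and Suk [10, Theorem 1.3] states that if there is no $t\times t$ grid, then

$$
I=O_t\Big(m^{\frac{2t-2}{3t-2}}n^{\frac{2t-1}{3t-2}}+m^{1+\frac1{6t-3}}+n\Big).
$$

Their proof uses Matoušek's simplicial partition theorem [8], the Szemerédi–Trotter theorem and the Kővári–Sós–Turán bound [5].

They deduce that if $m=n$ and there is no *natural* $t\times t$ grid, then $I=O_t(n^{4/3-\varepsilon})$ with $\varepsilon=\Omega(1/t^2)$ [10, Theorem 1.6]. This deduction uses a theorem of Fox, Gromov, Lafforgue, Naor and Pach on semi-algebraic hypergraphs [3]. In the other direction, Suk and Tomon [12] give arrangements of $n$ points and $n$ lines with no $t\times t$ grid and $n^{4/3-\Theta(1/t)}$ incidences.

The simplest earlier proof of the grid theorem that we know is due to Balko and Frankl [1]. They also improve the term $m^{1+1/(6t-3)}$ to $m$. Their proof is a short reduction to the Pach–Spencer–Tóth crossing inequality for $K_{t,t}$-free graphs [11]. That inequality carries the difficulty: it is proved by recursive bisection and rests on the planar separator theorem [6]. Suk and Zhou [13] recently derived a more general crossing inequality from planar $r$-divisions. Ködmön, Li and Zeng [4] used polynomial partitioning to prove the grid bound for $m=n$ over $\mathbb C$, with an arbitrarily small loss in the exponent.

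### What is new

We prove the following two theorems from first principles.

**Theorem 1.** *Let $k,r\ge2$. If $(P,L)$ contains no $k\times r$ grid, then*

$$
I\le m+\big(k+r^{1/k}+4\big)\Big(m^{\frac{2k-2}{3k-2}}n^{\frac{2k-1}{3k-2}}+n\Big).
$$

Taking $k=r=t$ gives the Mirzaei–Suk theorem for all $m$ and $n$, including the Balko–Frankl improvement, with constant at most $t+6$.

The contribution here is the proof. We use the same auxiliary graph as Balko and Frankl, but replace the crossing inequality, and everything behind it, by two direct counts (Steps 2 and 3 below). There is no recursion, no topology (not even Euler's formula), and no case distinction on $m$ and $n$.

**Theorem 2.** *Let $t\ge2$. If $(P,L)$ contains no natural $t\times t$ grid, then*

$$
I\le m+(6t+1)\Big(m^{\frac{4t-4}{6t-5}}n^{\frac{4t-3}{6t-5}}+n\Big).
$$

*In particular, $I=O\big(t\,n^{\frac43-\frac1{18t-15}}\big)$ when $m=n$.*

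To our knowledge this bound is new. By the construction of Suk and Tomon, the order $1/t$ of the saving is best possible.

**Borrowed ideas.** The auxiliary graph comes from [10], and we use it in the dual form of [1]. Cutting an arrangement along every $q$-th level is the first step of Matoušek's construction of planar cuttings ([7]; see also [9, §4.7]). It parallels the use of breadth-first layers in [6]. Our observation is that no cutting needs to be built: it is enough to sort the points between two chosen levels from left to right. The use of monotone sequences of slopes in Section 3 follows [10].

## 2. Proof of Theorem 1

We first recall the Kővári–Sós–Turán bound [5], with its usual proof. Put $c=k+r^{1/k}$.

**Lemma 3.** *A $K_{k,r}$-free graph on $v$ vertices has at most $\frac c2v^{2-1/k}$ edges.*

*Proof.* For each vertex $u$, let $x_u=\max(\deg u-k,0)$. Then $u$ has at least $x_u^k$ ordered $k$-tuples of distinct neighbours. Each such tuple has fewer than $r$ common neighbours, so $\sum_u x_u^k\le rv^k$. Hölder's inequality gives $\sum_u x_u\le r^{1/k}v^{2-1/k}$. Hence the degree sum is at most $kv+r^{1/k}v^{2-1/k}\le cv^{2-1/k}$. ∎

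Now suppose that $(P,L)$ has no $k\times r$ grid. Let $q$ and $s$ be positive integers, to be chosen at the end.

**Step 1: the graph.** Rotate the plane so that no line of $L$ is vertical. Apply the incidence-preserving duality that exchanges the point $(\alpha,\beta)$ with the line $y=\alpha x-\beta$. It turns $L$ into a set $V$ of $n$ points and $P$ into a set $\Gamma$ of $m$ lines. Rotate again so that no line of $\Gamma$ is vertical and the points of $V$ have distinct $x$-coordinates.

Along each line of $\Gamma$, join the first point of $V$ to the second, the third to the fourth, and so on. This gives a simple graph $G$ on $V$ with

$$
I\le m+2e(G).
$$

We regard edges as closed segments. Edges on the same line are disjoint.

The graph $G$ is $K_{k,r}$-free. Indeed, suppose two edges $ab$ and $a'b'$ of a copy of $K_{k,r}$ lay on the same line, with $a,a'$ in the same vertex class. Then $ab'$ would be a third edge on that line meeting both, which is impossible. So the $kr$ edges of a copy would lie on distinct lines of $\Gamma$, and dualizing back would give a $k\times r$ grid.

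**Step 2: cut the plane into bands.** The *level* $h(z)$ of a point $z\in\mathbb R^2$ is the number of lines of $\Gamma$ passing strictly below $z$. Choose $\theta\in\{0,\dots,q-1\}$ uniformly at random. Partition the plane into *bands* according to the value of

$$
\left\lfloor\frac{h(z)+\theta}{q}\right\rfloor .
$$

Thus at most $q$ levels occur in each band.

For an edge $f$, let $w(f)$ be the number of lines of $\Gamma$ that meet $f$ but do not contain it. Two lines meet at most once, so the weights $w(f)$ of the edges on any one line sum to at most $m$. Hence $\sum_f w(f)\le m^2$.

A line not counted by $w(f)$ passes strictly below all points of $f$ or below none of them. Therefore $\max_f h-\min_f h\le w(f)$. If $f$ is not contained in one band, then $q$ divides $i+\theta$ for some integer $i$ with $\min_f h<i\le\max_f h$. This has probability at most $w(f)/q$.

We can therefore fix $\theta$ so that **at most $m^2/q$ edges** are not contained in one band. Delete these edges.

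**Step 3: cut the bands into blocks.** In each band, list the points of $V$ from left to right. Split the list into *blocks* of $s$ consecutive points, the last block possibly smaller. Separate each two consecutive blocks by a vertical line that avoids all intersection points of $\Gamma$. Call the part of this vertical line inside the band a *wall*. There are at most $n/s$ walls in total.

The lines of $\Gamma$ meet such a vertical line at levels $0,1,\dots,m-1$, one at each level. So at most $q$ lines of $\Gamma$, and hence at most $q$ edges, meet any one wall. Delete all edges that meet a wall. This removes **at most $nq/s$ edges**.

**Step 4: count what remains.** Each remaining edge lies within one band and meets no wall, so its endpoints belong to the same block. By Lemma 3, a block with $v\le s$ points spans at most $\frac c2\,v s^{1-1/k}$ edges. Summing over the blocks and adding the deleted edges gives

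$$
I\le m+2e(G)\le m+\frac{2m^2}{q}+\frac{2nq}{s}+c\,ns^{1-1/k}. \tag{1}
$$

Define $d>0$ by $m^2=nd^{3k-2}$, and take $q=\lceil d^{2k-1}\rceil$ and $s=\lceil d^k\rceil$. Then

$$
\frac{m^2}{q}\le nd^{k-1},\qquad \frac qs\le d^{k-1}+1,\qquad s^{1-1/k}\le d^{k-1}+1 .
$$

So (1) gives $I\le m+(c+4)(nd^{k-1}+n)$. Since $nd^{k-1}=m^{\frac{2k-2}{3k-2}}n^{\frac{2k-1}{3k-2}}$, Theorem 1 follows. ∎

**Remark.** The same argument proves the Szemerédi–Trotter theorem. With no hypothesis on grids, a block with $v\le s$ points spans at most $vs/2$ edges, so (1) holds with last term $ns$. Taking $m^2=nd^3$, $q=\lceil d^2\rceil$ and $s=\lceil d\rceil$ gives $I\le m+5(m^{2/3}n^{2/3}+n)$.

## 3. Proof of Theorem 2

Mirzaei and Suk find a natural $t\times t$ grid inside a grid with both sides of order $t^2$. But the exponents in Theorem 1 do not depend on $r$. We can therefore make one side very large, and then the other side needs only $2t-1$ lines.

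We use the Erdős–Szekeres lemma [2]: any sequence of more than $(t-1)^2$ real numbers has a weakly monotone subsequence of length $t$. For the standard proof, label each term by the lengths of the longest nondecreasing and the longest nonincreasing subsequence ending there. Different terms receive different pairs, so the pairs cannot all lie in $\{1,\dots,t-1\}^2$.

**Lemma 4.** *Let $k=2t-1$ and $r=t^2k^k$. Every $k\times r$ grid $(A,B)$ contains a natural $t\times t$ grid.*

*Proof.* Each line $a\in A$ is cut by the other lines of $A$ into at most $k$ open intervals, possibly unbounded. Since the grid points are distinct, each $b\in B$ meets $a$ in one of these intervals. By the pigeonhole principle, there are a set $B'\subseteq B$ of $t^2$ lines and one such interval $S_a$ on each $a\in A$ such that

$$
a\cap b\in S_a\qquad\text{for all }a\in A,\ b\in B'.
$$

Fix a line of $B'$. It meets the lines of $A$ in $2t-1$ distinct points. Let $a_0\in A$ be the line through the middle one, and choose coordinates in which $a_0$ is the $y$-axis. The intervals $S_a$ with $a\ne a_0$ miss $a_0$. Hence $t-1$ of them lie in $\{x>0\}$ and $t-1$ lie in $\{x<0\}$.

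The lines of $B'$ cross the $y$-axis at distinct points, so we may regard them as graphs of affine functions. By the Erdős–Szekeres lemma, there are $b_1,\dots,b_t\in B'$ with increasing intercepts and weakly monotone slopes. After reflecting in the $y$-axis if necessary, the slopes are nondecreasing. Thus

$$
b_1(x)<b_2(x)<\dots<b_t(x)\qquad\text{for all }x\ge0. \tag{2}
$$

Let $A'$ consist of the $t$ lines $a\in A$, including $a_0$, for which $S_a\subseteq\{x\ge0\}$. By (2), the convex set

$$
W=\{(x,y):x\ge0,\ b_1(x)\le y\le b_t(x)\}
$$

contains all the points $a\cap b_i$ with $a\in A'$. It therefore contains their convex hull. Also by (2), no two of the $b_i$ meet in $W$.

Finally, each $a\in A'$ crosses the bounding lines $b_1$ and $b_t$ at two distinct points of $W$. So $a\cap W$ is the segment between these points. This segment lies in $S_a$, and hence meets no other line of $A$. Thus no two lines of $A'$ meet in $W$, and $(A',\{b_1,\dots,b_t\})$ is a natural grid. ∎

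If $(P,L)$ has no natural $t\times t$ grid, then by Lemma 4 we may apply Theorem 1 with $k=2t-1$ and $r=t^2k^k$. Since $t^2\le2^k$, we have $r^{1/k}\le2k$. Hence $k+r^{1/k}+4\le3k+4=6t+1$, which gives the stated bound. For $m=n$, the exponent is

$$
\frac{8t-7}{6t-5}=\frac43-\frac1{18t-15}.
$$

This proves Theorem 2. ∎
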